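\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}

\title[Hausdorff spectra and rank gradient]{Growth and Hausdorff spectra of pro-$p$ groups of positive rank gradient}
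\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finitely generated pro-$p$ group of positive rank gradient. We show that, with respect to the lower $p$-series and the dimension subgroup series, the Hausdorff spectrum of $G$ is $[0,1]$, while the finitely generated and the normal Hausdorff spectrum are $\{0,1\}$. This settles a problem of de las Heras, Klopsch and Thillaisundaram. The result follows from a growth theorem. The $n$th dimension subgroup of $G$ has logarithmic index of order $\lambda^n/n$ for some $\lambda>1$, as in Witt's formula for free groups. Moreover, the exponential rate drops strictly on every finitely generated subgroup of infinite index and on every quotient by an infinite normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $\Gamma$ be an infinite finitely generated pro-$p$ group. A \emph{filtration series} $\mathcal{S}$ of $\Gamma$ is a chain $\Gamma=S_1\ge S_2\ge\cdots$ of open normal subgroups with trivial intersection. It determines a metric on $\Gamma$, and hence a Hausdorff dimension function. By work of Abercrombie~\cite{Ab} and of Barnea and Shalev~\cite{BS}, the dimension of a closed subgroup $H$ is
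\[
\hdim_\Gamma^{\mathcal{S}}(H)=\varliminf_{n\to\infty}\frac{\log|HS_n:S_n|}{\log|\Gamma:S_n|}.
\]
The dimension is called \emph{strong} if this lower limit is a limit. The set of dimensions of all closed subgroups is the \emph{Hausdorff spectrum} $\hspec^{\mathcal{S}}(\Gamma)$. Allowing only normal subgroups, or only finitely generated ones, gives the \emph{normal spectrum} $\hspec^{\mathcal{S}}_{\trianglelefteq}(\Gamma)$ and the \emph{finitely generated spectrum} $\hspec^{\mathcal{S}}_{\mathrm{fg}}(\Gamma)$.

These sets depend on $\mathcal{S}$; see~\cite{KTZ}. Five series are standard: the $p$-power series $\mathcal{P}$, the iterated $p$-power series $\mathcal{I}$, the Frattini series $\mathcal{F}$, and the two that we study here:
\begin{enumerate}
\item[$\bullet$] the \emph{lower $p$-series}
\[
\mathcal{L}\colon\quad P_1(\Gamma)=\Gamma,\qquad P_{n+1}(\Gamma)=P_n(\Gamma)^p\,[P_n(\Gamma),\Gamma];
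\]
\item[$\bullet$] the \emph{dimension subgroup series}, or Zassenhaus series,
\[
\mathcal{D}\colon\quad D_n(\Gamma)=\Gamma\cap(1+I^n),
\]
where $I$ is the augmentation ideal of $\F_p[[\Gamma]]$.
\end{enumerate}

For these two series, the computation of a spectrum has usually started from an explicit description of the terms. This is how de las Heras and Thillaisundaram~\cite{HT} found the finitely generated spectra of certain extensions of $C_p\mathbin{\hat\wr}\Z_p$; see also~\cite{KT}. Our aim is to determine all three spectra for a wide class of groups where no such description is available.

The \emph{rank gradient} of $\Gamma$ is
\[
\rg(\Gamma)=\inf_{U\le_{\mathrm{o}}\Gamma}\frac{d(U)-1}{|\Gamma:U|},
\]
where $d(U)$ is the minimal number of generators of $U$. It is positive for all pro-$p$ groups of deficiency at least $2$, in particular for non-abelian free groups and for Demushkin groups on three or more generators. It is positive for all non-trivial free pro-$p$ products other than $C_2\amalg C_2$. By class field theory, it is also positive for the Galois group of the maximal $p$-extension of a number field with a complex place, unramified outside a finite set of places containing those above~$p$.

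Garaialde Oca\~na, Garrido and Klopsch~\cite{GGK} proved that positive rank gradient implies $\hspec^{\mathcal{F}}(\Gamma)=[0,1]$. For $\mathcal{D}$ they reached the same conclusion for non-abelian free groups, non-soluble Demushkin groups and their direct products, using the known structure of the associated Lie algebras. De las Heras, Klopsch and Thillaisundaram~\cite{HKT} then treated $\mathcal{L}$ for free groups and their direct products. They posed the problem of computing the spectrum for $\mathcal{L}$ in groups of positive rank gradient, which was open even for Demushkin groups. We solve it for both series.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated pro-$p$ group of positive rank gradient, and let $\mathcal{S}\in\{\mathcal{L},\mathcal{D}\}$. Then every finitely generated closed subgroup of infinite index has strong Hausdorff dimension $0$, every infinite closed normal subgroup has strong Hausdorff dimension $1$, and
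\[
\hspec^{\mathcal{S}}(G)=[0,1],\qquad
\hspec^{\mathcal{S}}_{\mathrm{fg}}(G)=\hspec^{\mathcal{S}}_{\trianglelefteq}(G)=\{0,1\}.
\]
\end{theorem}

The spectrum is also full for finite direct products of such groups; see Corollary~\ref{cor:products}. Behind Theorem~\ref{thm:main} lies a stronger statement about the \emph{growth rate}
\[
\lambda(\Gamma)=\lim_{n\to\infty}\big(\dim\F_p[[\Gamma]]/I^n\big)^{1/n}.
\]

\begin{theorem}\label{thm:growth}
Let $G$ be a finitely generated pro-$p$ group with $\rho=\rg(G)>0$. Put $d=d(G)$ and $\lambda=\lambda(G)$, and let $S_n$ denote either $P_n(G)$ or $D_n(G)$.
\begin{enumerate}
\item[(i)] We have $1+\rho\le\lambda\le d$ and
\[
\frac{\lambda^n-1}{d-1}\le\dim\F_p[[G]]/I^n\le\frac{\lambda^n-1}{\rho},\qquad
\log|G:D_n(G)|\asymp\frac{\lambda^n}{n}.
\]
Moreover, $(\log|G:P_n(G)|)^{1/n}$ tends to $\lambda$.
\item[(ii)] If $H\le_{\mathrm{c}}G$ is finitely generated and of infinite index, then $\log|HS_n:S_n|\ll\mu^n$ for some $\mu<\lambda$.
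\item[(iii)] If $N\trianglelefteq_{\mathrm{c}}G$ is infinite, then $\lambda(G/N)<\lambda$, and $\log|G:NS_n|\ll\mu^n$ for some $\mu<\lambda$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are pro-$p$ counterparts of two properties of word growth in non-elementary hyperbolic groups: Coornaert's estimate~\cite{Co} and the growth tightness proved by Arzhantseva and Lysenok~\cite{AL}. For free Lie algebras, the analogue of (ii) is due to Bahturin and Olshanskii~\cite{BO}, and it is used in~\cite{GGK,HKT}. Our proof needs no presentation of $G$. Its starting point is an inequality for the codimension of a product of two ideals in $\F_p[[G]]$.

One consequence of the method does not involve the rank gradient. We say that $\Gamma$ has \emph{purely exponential growth} if $\lambda(\Gamma)>1$ and $\dim\F_p[[\Gamma]]/I^n\ll\lambda(\Gamma)^n$. For example, this holds if the graded group algebra has Hilbert series $(1-dt+rt^2)^{-1}$ with $d\ge3$ and $d^2>4r$. Series of this shape arise from mild groups with quadratic relations; see~\cite{La}.

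\begin{theorem}\label{thm:zero-one}
If the finitely generated pro-$p$ group $\Gamma$ has purely exponential growth, then $\hspec^{\mathcal{D}}_{\mathrm{fg}}(\Gamma)=\{0,1\}$, and every finitely generated closed subgroup has strong Hausdorff dimension with respect to $\mathcal{D}$.
\end{theorem}

Our arguments do not reach the series $\mathcal{P}$, nor the series $\mathcal{I}$ for odd~$p$, whose quotients are governed by the restricted Burnside problem. To our knowledge, the first question below is open even for free groups.

\begin{problem}
Does Theorem~\ref{thm:main} hold for $\mathcal{P}$? Does purely exponential growth imply $\hspec^{\mathcal{D}}(\Gamma)=[0,1]$?
\end{problem}

\medskip

\noindent\emph{Organisation}. Section~\ref{sec:ideals} establishes the inequality for products of ideals. In Section~\ref{sec:series} we pass from the group algebra to the series $\mathcal{D}$ and $\mathcal{L}$. Theorems~\ref{thm:main} and~\ref{thm:growth} are proved in Section~\ref{sec:spectra}, and Theorem~\ref{thm:zero-one} in Section~\ref{sec:pure}.

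\medskip

\noindent\emph{Notation}. Subgroups, ideals and their products are closed, and generation is topological. Logarithms are to base $p$, and $\dim$ and $\cod$ refer to vector spaces over $\F_p$. We write $x_n\ll y_n$ if $x_n\le Cy_n$ for all large $n$ and some constant $C$, and $x_n\asymp y_n$ if also $y_n\ll x_n$.

\section{Ideals in the completed group algebra}\label{sec:ideals}

In this section and the next, $\Gamma$ is an arbitrary finitely generated pro-$p$ group, possibly finite. We put $\Lambda=\F_p[[\Gamma]]$, and we abbreviate $D_n=D_n(\Gamma)$ and $P_n=P_n(\Gamma)$. For $H\le_{\mathrm{c}}\Gamma$, let $\Lambda_H=\F_p[[H]]\subseteq\Lambda$, with augmentation ideal $I_H$. The powers of $I=I_\Gamma$ form a base of neighbourhoods of $0$ in $\Lambda$. We use the homology of profinite groups as presented in~\cite[Ch.~6]{RZ}.

\subsection{Products of ideals}

For a finite $\Lambda$-module $M$, set
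\[
\chi(M)=\dim H_1(\Gamma,M)-\dim H_0(\Gamma,M).
\]
The first lemma is a form of the familiar monotonicity of mod-$p$ homology along $p$-power covers; compare~\cite{BLLS}, and~\cite{JS} for rank gradients of modules.

\begin{lemma}\label{lem:chi}
Every finite $\Lambda$-module $M$ satisfies
\[
\rg(\Gamma)\dim M\le\chi(M)\le(d(\Gamma)-1)\dim M.
\]
\end{lemma}

\begin{proof}
If $M'$ is a submodule of $M$, the long exact homology sequence gives $\chi(M)\le\chi(M')+\chi(M/M')$. All composition factors of $M$ are trivial and $\chi(\F_p)=d(\Gamma)-1$, so the upper bound follows.

Choose $U\trianglelefteq_{\mathrm{o}}\Gamma$ acting trivially on $M$, and let $X=M\otimes_{\F_p}\F_p[\Gamma/U]$ with the diagonal action. This is a free $\F_p[\Gamma/U]$-module of rank $\dim M$. Hence Shapiro's lemma gives $\chi(X)=(d(U)-1)\dim M$. On the other hand, a composition series of $\F_p[\Gamma/U]$ induces a filtration of $X$ with $|\Gamma:U|$ factors, each isomorphic to $M$. Thus $\chi(X)\le|\Gamma:U|\,\chi(M)$, and the lower bound follows.
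\end{proof}

For a free group the two bounds in the next result coincide, and one obtains a version of the Schreier--Lewin formula~\cite{Le}.

\begin{proposition}\label{prop:product}
Let $\fa$ be an open right ideal and $\fb$ an open left ideal of $\Lambda$, of codimensions $x$ and $y$ respectively. Then
\[
x+y+\rg(\Gamma)\,xy\le\cod(\fa\fb)\le x+y+(d(\Gamma)-1)\,xy.
\]
\end{proposition}

\begin{proof}
Tensoring $0\to\fa\to\Lambda\to\Lambda/\fa\to0$ with $\Lambda/\fb$ gives the exact sequence
\[
0\to\Tor_1^\Lambda(\Lambda/\fa,\Lambda/\fb)\to\fa/\fa\fb\to\Lambda/\fb\to\Tor_0^\Lambda(\Lambda/\fa,\Lambda/\fb)\to0.
\]
Here $\Tor_i^\Lambda(\Lambda/\fa,\Lambda/\fb)\cong H_i(\Gamma,M)$, where $M=(\Lambda/\fa)\otimes_{\F_p}(\Lambda/\fb)$ carries the diagonal action. Therefore $\dim\fa/\fa\fb=y+\chi(M)$. As $\dim M=xy$, Lemma~\ref{lem:chi} completes the proof.
\end{proof}

\subsection{Growth rates}

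For $H\le_{\mathrm{c}}\Gamma$ and $n\ge0$, define
\[
f_H(n)=\dim\Lambda_H/(\Lambda_H\cap I^n),\qquad
w_H(n)=\dim\Lambda/(I_H\Lambda+I^n),
\]
and write $f=f_\Gamma$. Thus $f_H$ measures $H$, and $w_H$ the coset space $H\backslash\Gamma$, both in the filtration coming from $\Gamma$.

Suppose that $H$ is generated by $e\ge1$ elements. Proposition~\ref{prop:product}, applied to $H$, shows that any open ideals $\fa,\fb$ of $\Lambda_H$ satisfy
\begin{equation}\label{eq:submult}
1+e\cod(\fa\fb)\le(1+e\cod\fa)(1+e\cod\fb).
\end{equation}
Since $(\Lambda_H\cap I^m)(\Lambda_H\cap I^n)\subseteq\Lambda_H\cap I^{m+n}$, the sequence $1+ef_H(n)$ is submultiplicative. By Fekete's lemma,
\begin{equation}\label{eq:rate}
\lambda_\Gamma(H):=\lim_{n\to\infty}f_H(n)^{1/n}=\inf_{n\ge1}\big(1+ef_H(n)\big)^{1/n}.
\end{equation}
Note that $\lambda_\Gamma(H)\le\lambda_\Gamma(\Gamma)=\lambda(\Gamma)$. By \eqref{eq:rate}, a single value of $n$ suffices to certify that this inequality is strict.

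\begin{corollary}\label{cor:pure}
Suppose that $\rho=\rg(\Gamma)>0$. Then
\[
1+\rho f(n)\le\lambda(\Gamma)^n\le1+(d(\Gamma)-1)f(n)\qquad\text{for all }n\ge1.
\]
In particular, $1+\rho\le\lambda(\Gamma)\le d(\Gamma)$, and $\Gamma$ has purely exponential growth.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:product} to $I^m$ and $I^n$. It shows that $1+\rho f(n)$ is supermultiplicative and that $1+(d(\Gamma)-1)f(n)$ is submultiplicative. The $n$th roots of both sequences tend to $\lambda(\Gamma)$, so Fekete's lemma gives the inequalities. For the bounds on $\lambda(\Gamma)$, take $n=1$.
\end{proof}

We also need the power series $A_H(t)$ and $W_H(t)$ defined by
\begin{equation}\label{eq:series}
\sum_{n\ge0}f_H(n)t^n=\frac{t}{1-t}\,A_H(t),\qquad
\sum_{n\ge0}w_H(n)t^n=\frac{t}{1-t}\,W_H(t).
\end{equation}
Put $a_n(H)=\dim(H\cap D_n)/(H\cap D_{n+1})$ and $a_n=a_n(\Gamma)$.

\begin{lemma}\label{lem:jennings}
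Let $\pi(t)=1+t+\cdots+t^{p-1}$. For every $H\le_{\mathrm{c}}\Gamma$,
\[
A_H(t)=\prod_{n\ge1}\pi(t^n)^{a_n(H)},\qquad
W_H(t)=\prod_{n\ge1}\pi(t^n)^{a_n-a_n(H)}.
\]
In particular, $A_\Gamma(t)=A_H(t)W_H(t)$.
\end{lemma}

\begin{proof}
Each coefficient can be computed in a quotient $\Gamma/D_m$, so we may assume that $\Gamma$ is finite. For each $n$, choose elements of $D_n$, said to have weight $n$, that project to a basis of $D_n/D_{n+1}$, and such that $a_n(H)$ of them lie in $H$. List all chosen elements as $x_1,\ldots,x_r$, with those in $H$ first.

By the theorem of Jennings and Quillen, $\bigoplus_nI^n/I^{n+1}$ is the restricted enveloping algebra of $\bigoplus_nD_n/D_{n+1}$; see~\cite{Qu} and~\cite[Ch.~12]{DDMS}. Hence the monomials $\prod_i(x_i-1)^{e_i}$ with $0\le e_i<p$ form a basis of $\Lambda$, and those of total weight at least $n$ span $I^n$.

Write each monomial as $uv$, where $u$ involves the $x_i$ in $H$ and $v$ the remaining ones. There are $|H|$ monomials $u$, so they form a basis of $\Lambda_H$, and those with $u\ne1$ span $I_H$. Consequently $I_H\Lambda$ is spanned by the products $uv$ with $u\ne1$. Counting the monomials $u$ and $v$ by weight gives the two formulae.
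\end{proof}

\section{The dimension subgroup series and the lower \texorpdfstring{$p$}{p}-series}\label{sec:series}

We now convert information on $\Lambda$ into estimates for indices of subgroups. The lower $p$-series calls for $p$-adic coefficients. Let $\Omega=\Z_p[[\Gamma]]$, with maximal ideal $\fm$. For $H\le_{\mathrm{c}}\Gamma$, put $\Omega_H=\Z_p[[H]]$ and
\[
\ell_H(n)=\log|\Omega_H:\Omega_H\cap\fm^n|.
\]
Recall that $P_n\le D_n$, that $[P_m,P_n]\le P_{m+n}$, and that $[D_m,D_n]\le D_{m+n}$ and $D_n^{\,p}\le D_{pn}$.

\begin{lemma}\label{lem:recursion}
Let $H\le_{\mathrm{c}}\Gamma$ be generated by $e\ge1$ elements, and let $1\le s\le m$. Then
\begin{enumerate}
\item[(i)] $1+\log|H:H\cap D_{m+s}|\le(1+\log|H:H\cap D_m|)(1+ef_H(s))$;
\item[(ii)] $1+\log|H:H\cap P_{m+s}|\le(1+\log|H:H\cap P_m|)(1+e\ell_H(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\langle h_1,\ldots,h_e\rangle$. We claim that a normal subgroup of index $p^k$ in $H$ is normally generated by $e(k+1)$ elements. This is clear for $k=0$. Suppose that $N'<N$ are normal in $H$ with $|N:N'|=p$, and that $N$ has $r$ normal generators. We can arrange that exactly one of them, say $z$, lies outside $N'$. Modulo the normal closure of the other $r-1$ generators and of $z^p,[z,h_1],\ldots,[z,h_e]$, the group $N$ has order at most $p$. So these $r+e$ elements normally generate $N'$, and the claim follows by induction.

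The group $P_m/P_{m+s}$ is abelian. Under conjugation it is an $\Omega$-module annihilated by $\fm^s$. The image of $H\cap P_m$ is an $\Omega_H$-submodule, and by the claim it has $e(1+\log|H:H\cap P_m|)$ generators. Each of these generates a submodule of order at most $p^{\ell_H(s)}$. This proves (ii). Part (i) follows in the same way, because $D_m/D_{m+s}$ is a $\Lambda$-module annihilated by $I^s$.
\end{proof}

The next proof follows the pattern of Chebyshev's estimates for the number of primes.

\begin{proposition}\label{prop:witt}
If $\Gamma$ has purely exponential growth and $\lambda=\lambda(\Gamma)$, then $\log|\Gamma:D_n|\asymp\lambda^n/n$.
\end{proposition}

\begin{proof}
Put
\[
r_n=\lambda^{-n}\dim I^n/I^{n+1},\qquad u_n=\lambda^{-n}a_n,\qquad
\beta_n=\lambda^{-n}(1+\log|\Gamma:D_n|).
\]
The sequence $\dim I^n/I^{n+1}$ is submultiplicative and its $n$th roots tend to $\lambda$. Together with the hypothesis, this gives $1\le r_n\le C$ for a constant $C$. By Lemma~\ref{lem:jennings}, we have $u_n\le r_n$ and
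\[
\frac{tA_\Gamma'(t)}{A_\Gamma(t)}=\sum_{j\ge1}c_jt^j,\qquad
c_j=\sum_{i\mid j}ia_i-\sum_{pi\mid j}pia_i.
\]
Hence $\lambda^{-j}c_j=ju_j+O(j\lambda^{-j/2})$, and the error terms are summable. Multiplying by $A_\Gamma(t)$ and comparing coefficients, we find
\[
nr_n=\sum_{j=1}^nju_jr_{n-j}+O(1).
\]
Therefore
\begin{equation}\label{eq:cheb}
\sum_{j\le n}ju_j\asymp n.
\end{equation}
To pass from this average to individual terms, we use Lemma~\ref{lem:recursion}(i) with $H=\Gamma$. As $f(s)\ll\lambda^s$, it provides a constant $C_1\ge1$ with
\begin{equation}\label{eq:doubling}
\beta_{m'}\le C_1\beta_m\qquad\text{whenever }m\le m'\le2m.
\end{equation}

Since $\beta_i=\lambda^{-i}+\sum_{j<i}u_j\lambda^{j-i}$, we deduce from \eqref{eq:cheb} that $\sum_{i\le n}i\beta_i\ll n$. By \eqref{eq:doubling}, each term with $n/2\le i\le n$ is at least $n\beta_n/(2C_1)$. Thus $\beta_n\ll1/n$.

Conversely, \eqref{eq:cheb} provides an integer $K\ge2$ such that $\sum_{n\le j<Kn}ju_j\ge n$ for all large $n$. Some $j$ in this range has $u_j\ge1/(K^2n)$, and then $\beta_{j+1}\ge1/(\lambda K^2n)$. At most $K$ applications of \eqref{eq:doubling} give $\beta_{j+1}\le C_1^K\beta_n$. Hence $\beta_n\gg1/n$.
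\end{proof}

A subgroup can be larger modulo $P_n$ than modulo $D_n$. We show that this cannot close a gap between growth rates.

\begin{proposition}\label{prop:lower-p}
Let $\lambda=\lambda(\Gamma)$.
\begin{enumerate}
\item[(i)] We have $\varlimsup_{n\to\infty}(\log|\Gamma:P_n|)^{1/n}\le\lambda$.
\item[(ii)] If $H\le_{\mathrm{c}}\Gamma$ is finitely generated and $\lambda_\Gamma(H)<\lambda$, then there is $\mu<\lambda$ with
\[
\log|H:H\cap D_n|\le\log|H:H\cap P_n|\ll\mu^n.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be generated by $e\ge1$ elements. Iterating Lemma~\ref{lem:recursion}(ii) for a fixed $s$, and then letting $s\to\infty$, we obtain
\begin{equation}\label{eq:group-ring}
\varlimsup_{n\to\infty}(\log|H:H\cap P_n|)^{1/n}\le\varlimsup_{s\to\infty}\ell_H(s)^{1/s}.
\end{equation}
For $0\le i<n$, multiplication by $p^i$ induces a surjection from $\Lambda/I^{n-i}$ onto $(p^i\Omega+\fm^n)/(p^{i+1}\Omega+\fm^n)$. Hence
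\begin{equation}\label{eq:tail}
\log|p^k\Omega+\fm^n:\fm^n|\le nf(n-k)\qquad\text{for }0\le k\le n.
\end{equation}
The case $k=0$ reads $\ell_\Gamma(n)\le nf(n)$, and (i) follows from \eqref{eq:group-ring}.

For (ii), use \eqref{eq:rate} to fix $s$ with $\theta:=1+ef_H(s)<\lambda^s$. Let $\fa=\Lambda_H\cap I^s$, and let $\fc$ be the preimage of $\fa$ in $\Omega_H$. Then $\fc\subseteq\fm^s+p\Omega$. Given $0<\varepsilon<1$ and $n\ge1$, put $k=\lceil\varepsilon n\rceil$ and $j=k+\lceil n/s\rceil$. We have
\[
\fc^j\subseteq(\fm^s+p\Omega)^j\subseteq\fm^{s(j-k)}+p^k\Omega\subseteq\fm^n+p^k\Omega.
\]
So the image of $\Omega_H$ in $\Omega/(\fm^n+p^k\Omega)$ is a quotient of $\Omega_H/(\fc^j+p^k\Omega_H)$. The logarithmic order of this last ring is at most $k\dim\Lambda_H/\fa^j$, and $\dim\Lambda_H/\fa^j\le\theta^j$ by \eqref{eq:submult}. Together with \eqref{eq:tail}, this gives
\[
\ell_H(n)\le k\theta^j+nf(n-k).
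\]
Therefore
\[
\varlimsup_{n\to\infty}\ell_H(n)^{1/n}\le\max\{\theta^{\varepsilon+1/s},\,\lambda^{1-\varepsilon}\}.
\]
Since $1<\theta^{1/s}<\lambda$, the right-hand side is smaller than $\lambda$ for small $\varepsilon$. Now apply \eqref{eq:group-ring}.
\end{proof}

\section{The Hausdorff spectra of groups of positive rank gradient}\label{sec:spectra}

Let $G$ be a finitely generated pro-$p$ group with $\rho=\rg(G)>0$. We put $d=d(G)$ and $\lambda=\lambda(G)$, and we use the notation of the previous sections with $\Gamma=G$.

The argument has three steps. First we show that the coset space of a finitely generated subgroup of infinite index grows as fast as $G$, which forces the subgroup to grow more slowly. Next we show that the group algebra of a quotient by an infinite normal subgroup has growth $O(\lambda^n/n)$, which by \eqref{eq:rate} lowers the growth rate. Finally, we build subgroups of all dimensions inside an infinite normal subgroup of infinite index.

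\begin{proposition}\label{prop:gap}
If $H\le_{\mathrm{c}}G$ is finitely generated and of infinite index, then $\lambda_G(H)<\lambda$.
\end{proposition}

\begin{proof}
Write $H=\langle h_1,\ldots,h_e\rangle$ with $e\ge1$. As $H$ has infinite index, it lies in an open subgroup $U$ with $\rho|G:U|\ge e$. The right ideal $\fu=I_U\Lambda$ is open of codimension $|G:U|$, so it contains $I^c$ for some $c$. By Proposition~\ref{prop:product},
\[
\dim\fu/\fu I^n\ge(1+\rho|G:U|)f(n)\ge(1+e)f(n).
\]
The right ideal $I_H\Lambda=\sum_i(h_i-1)\Lambda$ lies in $\fu$, and its image in $\fu/\fu I^n$ has dimension at most $ef(n)$. Since $I^{n+c}\subseteq\fu I^n$, we conclude that
\[
w_H(n+c)\ge\dim\fu/(I_H\Lambda+\fu I^n)\ge f(n)\qquad\text{for all }n\ge0.
\]

Let $0<t<1/\lambda$, so that all series below converge. In view of \eqref{eq:series}, the last inequality gives $W_H(t)\ge t^cA_G(t)$. By Lemma~\ref{lem:jennings}, it follows that $A_H(t)\le t^{-c}$. Letting $t$ increase to $1/\lambda$, we see that $A_H(1/\lambda)$ is finite. As $\lambda>1$, the series $\sum_nf_H(n)\lambda^{-n}$ converges too. In particular, $1+ef_H(n)<\lambda^n$ for some $n$, and \eqref{eq:rate} gives $\lambda_G(H)<\lambda$.
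\end{proof}

\begin{proposition}\label{prop:tight}
If $N\trianglelefteq_{\mathrm{c}}G$ is infinite, then $\lambda(G/N)<\lambda$.
\end{proposition}

\begin{proof}
As $N$ is infinite, there is $U\trianglelefteq_{\mathrm{o}}G$ with $\rho|UN:U|\ge d$. Let $\fu$ and $\fn$ be the kernels of the maps from $\Lambda$ onto $\F_p[G/U]$ and $\F_p[[G/N]]$, and choose $c$ with $I^c\subseteq\fu$. For $n\ge1$, put $\fa=\fn+I^n$ and $g(n)=\cod\fa$. Then $g(n)^{1/n}$ tends to $\lambda(G/N)$.

We apply the lower bound of Proposition~\ref{prop:product} in $G$, and the upper bound in $G/N$. This gives
\begin{align*}
\cod(\fu\fa)&\ge|G:U|+g(n)+\rho\,|G:U|\,g(n),\\
\cod(\fn+\fu\fa)&\le|G:UN|+g(n)+(d-1)\,|G:UN|\,g(n).
\end{align*}
By the choice of $U$, the left $\Lambda$-module $M=(\fn+\fu\fa)/\fu\fa$ therefore satisfies $\dim M\ge g(n)$.

On the other hand, $M$ is generated by the elements $z-1$ with $z\in N$. Since $I^{n+c}\subseteq\fu\fa$, it suffices to let $z$ run through generators of $N$ modulo $N\cap D_{n+c}$. So $M$ needs at most $\log|G:D_{n+c}|$ generators. Moreover, $M$ is annihilated by $\fu$, because $\fn\subseteq\fa$. Using Corollary~\ref{cor:pure} and Proposition~\ref{prop:witt}, we obtain
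\[
g(n)\le\dim M\le|G:U|\,\log|G:D_{n+c}|\ll\lambda^n/n.
\]
Hence $1+d\,g(n)<\lambda^n$ for large $n$, and the result follows from \eqref{eq:rate} applied to $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Part (i) follows from Corollary~\ref{cor:pure}, Propositions~\ref{prop:witt} and~\ref{prop:lower-p}(i), and the inclusion $P_n\le D_n$. Part (ii) follows from Propositions~\ref{prop:gap} and~\ref{prop:lower-p}(ii). For (iii), observe that $|G:NS_n|\le|G/N:P_n(G/N)|$, and apply Proposition~\ref{prop:tight} together with Proposition~\ref{prop:lower-p}(i) for $G/N$.
\end{proof}

Two more ingredients are needed for the full spectrum. Neither is new, and we include the short proofs for completeness. The first uses the counting argument of Schlage-Puchta~\cite{SP}, and the second is a special case of~\cite[Thm.~5.4]{KTZ}.

\begin{lemma}\label{lem:normal}
The group $G$ has an infinite closed normal subgroup of infinite index.
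\end{lemma}

\begin{proof}
Since $\rho>0$, the group $G$ is infinite. By Zelmanov's theorem~\cite{Ze} that finitely generated torsion pro-$p$ groups are finite, there is $h\in G$ of infinite order. Choose $k\ge1$ with $p^{-k}\le\rho$, and let $N$ be the normal closure of $h^{p^k}$. Clearly $N$ is infinite.

Suppose that $N$ is open. If $h^{p^{k-1}}\in N$, then $h^{p^k}\in\Phi(N)$ and so $N=\Phi(N)$, which is impossible. Thus $|\langle h\rangle N:N|=p^k$. Now $N/\Phi(N)$ is spanned by the conjugates of $h^{p^k}\Phi(N)$, and this element is fixed by $\langle h\rangle N$. Hence $d(N)\le p^{-k}|G:N|\le\rho|G:N|$, contrary to the definition of $\rho$.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $\Gamma$ be an infinite finitely generated pro-$p$ group with a filtration series $\mathcal{S}$. Suppose that $N\le_{\mathrm{c}}\Gamma$ has strong Hausdorff dimension $1$, and that all finitely generated subgroups of $N$ have Hausdorff dimension $0$. Then $\hspec^{\mathcal{S}}(\Gamma)=[0,1]$.
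\end{lemma}

\begin{proof}
Let $0<\alpha<1$, and write $\sigma_n(H)=\log|HS_n:S_n|$. Let $H\le N$ be finitely generated. There is a least $k$ with $\sigma_k(H)<\alpha\sigma_k(N)$, and $k\ge2$. We have
\[
\sigma_k\big(H(N\cap S_{k-1})\big)=\sigma_{k-1}(H)+\sigma_k(N)-\sigma_{k-1}(N)\ge\alpha\sigma_k(N).
\]
Join $N\cap S_k$ to $N\cap S_{k-1}$ by a chain of normal subgroups of $N$ with factors of order $p$. Multiplying $H$ by successive terms of this chain increases $\sigma_k$ by at most $1$ at each step. So, by adjoining finitely many elements of $N\cap S_{k-1}$ to $H$, we obtain a subgroup $H'$ with
\[
\alpha\sigma_k(N)\le\sigma_k(H')<\alpha\sigma_k(N)+1,
\]
and with $\sigma_n(H')=\sigma_n(H)$ for $n<k$.

Starting from $H=1$, repeat this step indefinitely. The indices $k$ increase strictly, so later steps do not alter the values already fixed. The closure $K$ of the union satisfies $\sigma_n(K)\ge\alpha\sigma_n(N)$ for all $n$, and $\sigma_n(K)<\alpha\sigma_n(N)+1$ for infinitely many $n$. Thus $\hdim_\Gamma^{\mathcal{S}}(K)=\alpha$.
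\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For both series, Theorem~\ref{thm:growth}(i) gives $\log|G:S_n|\gg\lambda^n/n$. By parts (ii) and (iii) of that theorem, finitely generated subgroups of infinite index have strong dimension $0$, and infinite normal subgroups have strong dimension $1$. As open subgroups have dimension $1$ and finite subgroups have dimension $0$, both restricted spectra equal $\{0,1\}$.

Finally, let $N$ be as in Lemma~\ref{lem:normal}. It has strong dimension $1$, and its finitely generated subgroups have infinite index in $G$. Lemma~\ref{lem:interval} yields $\hspec^{\mathcal{S}}(G)=[0,1]$.
\end{proof}

\begin{corollary}\label{cor:products}
Let $\Gamma=G_0\times G_1\times\cdots\times G_r$ be a product of finitely generated pro-$p$ groups, with $r\ge1$. Suppose that $G_1,\ldots,G_r$ have positive rank gradient and that $\lambda(G_0)<\max_{i\ge1}\lambda(G_i)$. Then $\hspec^{\mathcal{L}}(\Gamma)=\hspec^{\mathcal{D}}(\Gamma)=[0,1]$.
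\end{corollary}

\begin{proof}
Put $\nu=\max_i\lambda(G_i)$. The terms $S_n$ of either series are the products of the corresponding terms for the factors, so $\log|\Gamma:S_n|\gg\nu^n/n$. For $i\ge1$, choose $N_i\trianglelefteq_{\mathrm{c}}G_i$ as in Lemma~\ref{lem:normal}, and let $N=N_1\times\cdots\times N_r$. By Theorem~\ref{thm:growth}(iii), and Proposition~\ref{prop:lower-p}(i) for $G_0$, we have $\log|\Gamma:NS_n|\ll\mu^n$ for some $\mu<\nu$. Hence $N$ has strong dimension $1$.

A finitely generated subgroup of $N$ lies in the product of its projections to the $N_i$, so it has dimension $0$ by Theorem~\ref{thm:growth}(ii). Now apply Lemma~\ref{lem:interval}.
\end{proof}

The condition on $G_0$ holds, for instance, if $G_0$ is trivial or abelian.

\section{Groups of purely exponential growth}\label{sec:pure}

Without positive rank gradient, a finitely generated subgroup of infinite index may have the same growth rate as the whole group. If the growth is purely exponential, such a subgroup has dimension $1$, as we now show.

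\begin{proof}[Proof of Theorem~\ref{thm:zero-one}]
Let $\lambda=\lambda(\Gamma)$, and let $H\le_{\mathrm{c}}\Gamma$ be generated by $e\ge1$ elements. Recall from Proposition~\ref{prop:witt} that $\log|\Gamma:D_n|\asymp\lambda^n/n$. If $\lambda_\Gamma(H)<\lambda$, then $H$ has strong dimension $0$ by Proposition~\ref{prop:lower-p}(ii).

Suppose that $\lambda_\Gamma(H)=\lambda$. By \eqref{eq:rate}, we have $f_H(n)\ge(\lambda^n-1)/e$. Since $f(n)\ll\lambda^n$, there is $\delta>0$ with $f_H(n)\ge\delta f(n)$ for all $n$. Hence $A_H(t)\ge\delta A_\Gamma(t)$ for $0<t<1/\lambda$, and Lemma~\ref{lem:jennings} gives $W_H(t)\le1/\delta$. Writing $W_H(t)=\sum_n\omega_nt^n$ and $x_n=\omega_n\lambda^{-n}$, we conclude that $\sum_nx_n$ converges.

Now $\omega_n=\dim MI^n/MI^{n+1}$ for the right module $M=\Lambda/I_H\Lambda$. Therefore
\[
\omega_{i+j}\le\omega_i\dim I^j/I^{j+1}\le C\omega_i\lambda^j
\]
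for a constant $C$. In other words, $x_n\le Cx_i$ whenever $i\le n$. It follows that
\[
nx_n\le2C\sum_{n/2\le i\le n}x_i\longrightarrow0\qquad\text{as }n\to\infty.
\]
By Lemma~\ref{lem:jennings}, we have $a_n-a_n(H)\le\omega_n=o(\lambda^n/n)$. Consequently
\[
\log|\Gamma:HD_n|=\sum_{j<n}\big(a_j-a_j(H)\big)=o(\lambda^n/n),
\]
and $H$ has strong dimension $1$.
\end{proof}

\end{document}
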